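# Approximately uniform information density and Hilberg's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact uniform information density (UID) implies a constant entropy rate (CER). It therefore contradicts Hilberg's law, by which the conditional entropy of the $n$-th element of a text behaves as $h+Cn^{\alpha-1}$. In practice, UID is taken to be approximate and is measured by the variance of surprisal. We determine how small that variance can be. For any distribution of sequences over $A$ symbols, the summed squared deviation of surprisal within an utterance is, on average, at least $\ln\frac{A}{A-1}$ times the deviation from CER, up to a logarithmic term. Under Hilberg's law, its smallest possible value is asymptotically $\frac{1-\alpha}{\alpha(1+\alpha)}C\ln\frac{A}{A-1}\,n^\alpha$, and a stationary source attains it. For ergodic sources, the smallest variance per element is $(h-\ln k)(\ln(k+1)-h)$ with $k=\lfloor e^h\rfloor$. They can thus obey Hilberg's law and be asymptotically uniform if and only if $e^h$ is an integer. In contrast, Hilberg's law is compatible with a bounded total violation of local UID.

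*Keywords*: constant entropy rate, uniform information density, Hilberg's law, variance of surprisal.

## 1. Introduction

Uniform information density (UID) and constant entropy rate (CER) express the idea that speakers spread information evenly over what they say [1–3]. We begin with the definitions needed to compare them. A *source* is a random sequence $X_1,X_2,\dots$ over a finite alphabet of $A\ge2$ symbols, e.g., letters or words. Stationarity is not assumed unless stated, and *ergodic* means stationary and ergodic. The surprisal of the $i$-th element and its conditional entropy are

$$s_i=-\ln p(X_i|X_1,\dots,X_{i-1}),\qquad h_i=\mathbb E s_i=H(X_i|X_1,\dots,X_{i-1}).$$

A bar denotes an average over the positions $1,\dots,n$. CER means that $h_1=\dots=h_n$. *Strong UID* means that $s_1=\dots=s_n$ in every utterance of positive probability [4].

Empirical research treats UID as a matter of degree [5–7]. Three standard measures of its violation, summed over positions and averaged over utterances, are

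$$D_n=\mathbb E\sum_{i=1}^n(s_i-\bar s)^2,\qquad W_n=\mathbb E\sum_{i=1}^n(s_i-h)^2,\qquad L_n=\mathbb E\sum_{i=2}^n(s_i-s_{i-1})^2. \tag{1}$$

Here $h\ge0$ is a target shared by all utterances, taken to be the entropy rate when that exists. We call these the utterance-level, language-level and local costs. Notice that $D_n\le W_n$ and that strong UID is equivalent to $D_n=0$.

Ferrer-i-Cancho, Dębowski and Moscoso del Prado Martín [4] proved that strong UID implies CER. They concluded that it is inconsistent with Hilberg's law [8], which we use in the form

$$h_n=h+Cn^{\alpha-1}(1+o(1)),\qquad C>0,\quad 0<\alpha<1. \tag{2}$$

They also asked which modifications of UID could be consistent with real language. Later work has extended their critique [9] and has tested CER and UID with language models [10, 11]. To our knowledge, it has not established how large the costs in Eq. 1 must be under Eq. 2.

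The argument of Ref. [4] consists of taking expectations. Its quantitative form is Jensen's inequality,

$$D_n\ge\sum_{i=1}^n(h_i-\bar h)^2. \tag{3}$$

Under Eq. 2, the right-hand side is $O(n^{2\alpha-1})$ for $\alpha>1/2$, only $O(\ln n)$ for Hilberg's value $\alpha=1/2$, and bounded for $\alpha<1/2$. Thus Eq. 3 leaves room for sources that obey Hilberg's law and hardly violate UID at all.

Here we will find the true minimum. Let $\delta_k=\ln(1+1/k)$, and let us measure the deviation from CER by

$$G_n=\frac1n\sum_{1\le i<j\le n}|h_i-h_j|. \tag{4}$$

Our results are the following.

**(i)** For every source and every $n\ge2$,

$$D_n\ge\delta_{A-1}G_n-r_n,\qquad r_n=2+2\ln\left(2+\tfrac12\sqrt n\,\ln A\right). \tag{5}$$

This bound is linear in the differences between conditional entropies, whereas Eq. 3 is quadratic.

**(ii)** Fix $A$, $0<h<\ln A$, $C$ and $\alpha$. Over all sources obeying Eq. 2,

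$$\min\ \liminf_{n\to\infty}\frac{D_n}{n^\alpha}=\frac{1-\alpha}{\alpha(1+\alpha)}\,C\ln\frac A{A-1}. \tag{6}$$

The minimum is attained, as a limit, by a stationary source whose local cost $L_n$ is bounded. If $h=\ln(A-1)$, it is also attained by an ergodic source.

**(iii)** Fix $h>0$, $C$ and $\alpha$. Over all ergodic sources obeying Eq. 2, the minimum of $\liminf D_n/n$ and that of $\liminf W_n/n$ are both equal to

$$\varphi(h)=(h-\ln k)(\ln(k+1)-h),\qquad k=\lfloor e^h\rfloor. \tag{7}$$

The reason behind all three is that a distribution with constant surprisal is uniform, so its surprisal is the logarithm of an integer. An instance of this integrality, for strong UID with $n=2$, was noticed in Ref. [4]. We will show that surprisals cannot appreciably lower a quadratic cost by taking other values. The cheapest way for conditional entropy to decay is then by rare jumps between the logarithms of consecutive integers. Section 2 derives the lower bounds and Section 3 constructs sources that meet them.

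## 2. The approximate uniform information density hypothesis

We start from an inequality for a single element. Let $k\ge1$ be an integer, and write $a=\ln k$ and $b=\ln(k+1)$. For any distribution $p$ on a finite set, the surprisal $s=-\ln p(X)$ satisfies

$$\mathbb E\exp\left[-\tfrac12(s-a)(s-b)\right]\le1. \tag{8}$$

Uniform distributions on $k$ and $k+1$ points are known to be extremal when entropy is compared with the index of coincidence [12] or with other norms of $p$ [13]. The consequence $\mathbb E(s-a)(s-b)\ge0$ of Eq. 8 belongs to that family of results, and we claim no novelty for it. We need the exponential form because $\bar s$ depends on the whole utterance, including elements not yet produced.

To prove Eq. 8, put $\kappa=\delta_k/2\le(\ln2)/2$ and

$$f(p)=p\left(1-\exp\left[-\tfrac12\ln(kp)\ln((k+1)p)\right]\right).$$

We have to show that $\sum_xf(p(x))\ge0$, where the sum is over the support. Call a probability *large* if $p\ge1/(2k+2)$ and *small* otherwise. We claim that

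$$f(p)\ge\kappa\left(p-\frac1k\right)\quad\text{for all }p, \tag{9}$$

$$f(p)\ge\kappa\left(\frac1{k+1}-p\right)\quad\text{for large }p, \tag{10}$$

$$f(p)\ge\kappa p\quad\text{for small }p. \tag{11}$$

These bounds suffice. Suppose that there are $N$ large probabilities, with total mass $P$. If $N\ge k+1$, Eqs. 10 and 11 give $\sum f\ge\kappa(N/(k+1)-P)\ge0$. If $N\le k$, Eqs. 9 and 11 give $\sum f\ge\kappa(P-N/k)+\kappa(1-P)\ge0$.

With $z=\ln(kp)$, Eq. 9 reads $e^{-z^2/2-\kappa z}\le1-\kappa+\kappa e^{-z}$. It holds because $e^{-\kappa z}\le1-\kappa+\kappa e^{-z}$ by convexity.

With $z=-\ln((k+1)p)\le\ln2$, Eq. 10 reads $R(z)\ge0$, where

$$R(z)=\frac{z^2}2+\kappa z+\ln(1+\kappa-\kappa e^z),\qquad R''(z)=1-\frac{\kappa(1+\kappa)e^z}{(1+\kappa-\kappa e^z)^2}.$$

We have $R(0)=R'(0)=0$ and $R''(0)=1-\kappa(1+\kappa)>0$, and $R''$ is decreasing. Hence $R$ is convex and non-negative for $z\le0$. On $[0,\ln2]$ it first increases and then possibly decreases, so only the right endpoint needs checking. The value $R(\ln2)=\frac12(\ln2)^2+\kappa\ln2+\ln(1-\kappa)$ decreases with $\kappa$. It is therefore at least

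$$(\ln2)^2+\ln\left(1-\tfrac12\ln2\right)>0.48-0.43>0.$$

Finally, Eq. 10 gives $f(p)/p\ge\kappa$ at $p=1/(2k+2)$, and $f(p)/p$ grows as $p$ decreases from that point. This proves Eq. 11 and completes the proof of Eq. 8.

### 2.1. Language-level UID and individual utterances

Take $k=\lfloor e^h\rfloor$ and let $\Delta_n=H(X_1,\dots,X_n)-nh$. Expanding the squares in Eq. 1, we obtain

$$W_n=n\varphi(h)+(a+b-2h)\Delta_n+\sum_{i=1}^n\mathbb E(s_i-a)(s_i-b). \tag{12}$$

Eq. 8 applies to the distribution of $X_i$ given any prefix. By Jensen's inequality, each term of the last sum is non-negative. Thus every source satisfies

$$W_n\ge n\varphi(h)+(a+b-2h)\Delta_n. \tag{13}$$

A similar bound holds for individual utterances. For every source and $0<\varepsilon<1$, with probability at least $1-\varepsilon$,

$$\frac1n\sum_{i=1}^n(s_i-\bar s)^2\ge\varphi(\bar s)-\frac{4\bar s+2\ln(2/\varepsilon)}n\quad\text{for all }n. \tag{14}$$

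To see this, let $k\ge1$ be arbitrary again. By Eq. 8, $\exp[-\frac12\sum_{i\le n}(s_i-a)(s_i-b)]$ is a non-negative supermartingale that starts at 1. By Ville's maximal inequality [14], it ever exceeds $k(k+1)/\varepsilon$ with probability at most $\varepsilon/(k(k+1))$. These probabilities add up to $\varepsilon$. Outside the exceptional events we have, for all $k$ and $n$,

$$\sum_{i=1}^n(s_i-\bar s)^2-n(\bar s-a)(b-\bar s)=\sum_{i=1}^n(s_i-a)(s_i-b)\ge-2\ln\frac{k(k+1)}\varepsilon.$$

Choosing $k=\lfloor e^{\bar s}\rfloor$, so that $k(k+1)\le2e^{2\bar s}$, gives Eq. 14.

For an ergodic source, $\bar s\to h$ almost surely by the Shannon–McMillan–Breiman theorem [15]. Since $\varphi$ is continuous and $\varepsilon$ is arbitrary, Eq. 14 and Fatou's lemma yield $\liminf D_n/n\ge\varphi(h)$. This is the lower bound in (iii).

### 2.2. The relationship between CER and approximate UID

We now prove Eq. 5. Let $\Lambda=\{\ln1,\dots,\ln A\}$. Its smallest gap is $\delta=\delta_{A-1}$. For a real number $c$, let $c^*$ be a point of $\Lambda$ nearest to $c$. We first show that the surprisal of any distribution on $A$ symbols satisfies

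$$\mathbb E\exp\left(-\tfrac12\left[(s-c)^2-(c^*-c)^2\right]\right)\le1\quad\text{for }c\le\ln A+1. \tag{15}$$

Fix $y\in\Lambda$ and consider the interval of values of $c$ to which $y$ is nearest. There the left-hand side equals $\mathbb E\exp[-\frac12(s-y)(s+y-2c)]$, which is convex in $c$. It is thus enough to examine the ends of the interval.

- At the midpoint between $y$ and a neighbour $y'\in\Lambda$ we have $2c-y=y'$, and the claim is Eq. 8.
- At $c=\ln A+1$ we have $y=\ln A$. The exponent is at most $s-y$, and $\mathbb Ee^{s-y}\le1$ because $\mathbb Ee^s$ is the size of the support.
- For $y=0$ the interval has no left end, but the expression is non-decreasing in $c$ because $s\ge0$.

Applying Eq. 15 conditionally at each position, we get, for any constants $c_1,\dots,c_n\le\ln A+1$,

$$\mathbb E\exp\left(-\frac12\sum_{i=1}^n\left[(s_i-c_i)^2-(c_i^*-c_i)^2\right]\right)\le1. \tag{16}$$

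Next we choose the constants. Let $\sigma(i)$ be the rank of $h_i$ when $h_1,\dots,h_n$ are sorted in non-increasing order, with ties broken by position. Put $w_i=(n+1-2\sigma(i))/n$. Then $|w_i|<1$, $\sum w_i=0$ and $\sum w_ih_i=G_n$. For $t\in\mathbb R^n$, define

$$Q(t)=\sum_i(t_i-\bar t)^2-\delta\sum_iw_it_i=\frac1n\sum_{\sigma(i)<\sigma(j)}(t_i-t_j)(t_i-t_j-\delta). \tag{17}$$

Hereafter $s$ stands for the vector $(s_1,\dots,s_n)$. The first expression shows that $\mathbb EQ(s)=D_n-\delta G_n$. The second shows that $Q\ge0$ on $\Lambda^n$, as no difference of two points of $\Lambda$ lies strictly between $0$ and $\delta$.

For $0\le c\le\ln A$, set $c_i=c+\delta w_i/2$, which is less than $\ln A+1$. Then

$$\sum_i(t_i-c_i)^2=Q(t)+n(\bar t-c)^2+\frac{\delta^2}4\sum_iw_i^2.$$

We use this identity with $t=s$ and with $t=(c_1^*,\dots,c_n^*)\in\Lambda^n$, and subtract. It follows that the sum in Eq. 16 is at most $Q(s)+n(\bar s-c)^2$. Therefore

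$$\mathbb E\exp\left(-\tfrac12\left[Q(s)+n(\bar s-c)^2\right]\right)\le1. \tag{18}$$

It remains to let $c$ depend on the utterance. Put $M=\lceil\frac12\sqrt n\ln A\rceil$. Let $Y$ be the minimum of $Q(s)+n(\bar s-c)^2$ over the grid $c=j(\ln A)/M$, $j=0,\dots,M$. Summing Eq. 18 over the grid gives $\mathbb Ee^{-Y/2}\le M+1$, and hence $\mathbb EY\ge-2\ln(M+1)$. Every point of $[0,\ln A]$ is within $1/\sqrt n$ of the grid, so

$$Y\le Q(s)+1+n(\bar s-\ln A)_+^2,$$

where $x_+=\max(x,0)$.

Now $\mathbb Ee^{n\bar s}$ is the number of possible utterances, which is at most $A^n$. By Markov's inequality, $n(\bar s-\ln A)$ exceeds $x$ with probability at most $e^{-x}$. Hence $\mathbb E\,n(\bar s-\ln A)_+^2\le2/n\le1$. We conclude that

$$D_n-\delta G_n=\mathbb EQ(s)\ge-2\ln(M+1)-2\ge-r_n,$$

which is Eq. 5.

For a stationary source, this bound has a simple meaning. The $h_i$ are non-increasing, so $\sigma(i)=i$. With $H_m=h_1+\dots+h_m$, we obtain

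$$G_n=\frac1n\sum_{m=1}^{n-1}(H_m+H_{n-m}-H_n)=\frac1n\sum_{m=1}^{n-1}I(X_1,\dots,X_m;X_{m+1},\dots,X_n).$$

Up to $r_n$, the violation of UID is thus at least proportional to the mutual information between the beginning of an utterance and the rest, averaged over the cut.

## 3. The real scaling of entropies versus approximate UID

Hilberg [8] inferred $\alpha\approx1/2$ from Shannon's estimates for English [16]. Compression of large corpora suggests $\alpha\approx0.8$ and $h>0$ [17]. The code lengths of large language models, for contexts of up to about $10^4$ characters, fit Eq. 2 with $0<\alpha<1/2$ in most of the corpora examined in Ref. [18]. In this last range, the right-hand side of Eq. 3 does not even diverge.

Eq. 5 gives a power law for every $\alpha$. The $o(1)$ term of Eq. 2 changes $G_n$ by $o(n^\alpha)$, so

$$G_n\sim C\sum_{i=1}^n\frac{n+1-2i}n\,i^{\alpha-1}\sim C\left(\frac1\alpha-\frac2{1+\alpha}\right)n^\alpha=\frac{1-\alpha}{\alpha(1+\alpha)}\,Cn^\alpha. \tag{19}$$

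As $r_n=\ln n+O(1)$, the lower bound in Eq. 6 follows.

We will now construct sources that meet our bounds. Two devices are borrowed from Dębowski's examples of power-law mutual information. One is a hidden scale with a heavy-tailed distribution [19]. The other is random access to stored information, as in the Santa Fe processes [20, 21]. The additional task here is to keep the surprisals close to $\ln k$ and $\ln(k+1)$.

### 3.1. Hidden variables and registers

Our sources are simple once a hidden variable is known. Let $\Theta$ be a countably valued random variable with

$$B=\mathbb E\,(2-\ln p(\Theta))^2<\infty.$$

Put $y_i=-\ln p(X_i|\Theta,X_1,\dots,X_{i-1})$ and $\eta_i=s_i-y_i$. Ignorance of $\Theta$ has a bounded total effect, namely

$$\mathbb E[\eta_i|\Theta,X_1,\dots,X_{i-1}]\ge0,\qquad\sum_{i=1}^\infty\mathbb E\eta_i\le B,\qquad\sum_{i=1}^\infty\mathbb E\eta_i^2\le B. \tag{20}$$

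The first quantity is a Kullback–Leibler divergence. For the others, let $u_i=-\ln p(\Theta|X_1,\dots,X_i)\ge0$. Bayes' rule gives $\eta_i=u_{i-1}-u_i$, so $\sum\mathbb E\eta_i\le\mathbb Eu_0\le B$.

For the last bound, notice that $(u+2)(\eta-1+e^{-\eta})\ge\eta^2$ whenever $u\ge\eta_+$. For $\eta\le0$ this follows from $e^{-\eta}\ge1-\eta+\eta^2/2$. For $\eta>0$ it follows from $\eta-2+(\eta+2)e^{-\eta}\ge0$, whose left-hand side vanishes at $0$ and is increasing. Consequently,

$$(u_{i-1}+2)^2-(u_i+2)^2=2(u_{i-1}+2)\eta_i-\eta_i^2\ge\eta_i^2+2(u_{i-1}+2)(1-e^{-\eta_i}).$$

Given $\Theta$ and the prefix, the mean of $e^{-\eta_i}$ is a sum of probabilities $p(x|X_1,\dots,X_{i-1})$ and is at most 1. Taking expectations given $\Theta$ and summing over $i$, we get $\sum_i\mathbb E[\eta_i^2|\Theta]\le(u_0+2)^2$. This proves Eq. 20.

For a stationary source on $k+1$ symbols with such a hidden variable, Eq. 20 has three consequences.

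**(a)** Hilberg's law, Eq. 2, holds if

$$\sum_{i=1}^n\mathbb Ey_i=nh+\frac C\alpha n^\alpha(1+o(1)). \tag{21}$$

**(b)** If each $y_i$ belongs to $\{a,b\}$ and is determined by $\Theta,X_1,\dots,X_{i-1}$, then $\sum_{i\ge1}\mathbb E(s_i-a)(s_i-b)\le2B$.

**(c)** Suppose that $y_i=t_i+\delta_k\chi_i$ with $\chi_i\in\{0,1\}$. Suppose also that the sequence $(t_i)$ is determined by $\Theta$, and is either constant or equal to $b$ up to some position and to $a$ afterwards. Then, with $J_n=\sum_{i\le n}\mathbb E\chi_i$,

$$D_n\le\delta_kG_n+O(1+J_n),\qquad L_n=O(1+J_n). \tag{22}$$

For (a), Eqs. 20 and 21 give $\Delta_n\sim Cn^\alpha/\alpha$. Since $h_n$ is non-increasing,

$$\frac{\Delta_{n+m}-\Delta_n}m\le h_n-h\le\frac{\Delta_n-\Delta_{n-m}}m.$$

Eq. 2 follows by taking $m=\lfloor\varepsilon n\rfloor$ and letting $n\to\infty$ and then $\varepsilon\to0$.

For (b), we have $(s_i-a)(s_i-b)=\eta_i^2\pm\delta_k\eta_i$, where the sign is determined by $\Theta$ and the prefix. By Eq. 20, the mean is at most $\mathbb E\eta_i^2+\delta_k\mathbb E\eta_i$, and these terms sum to at most $2B$.

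For (c), put $g_i=s_i-t_i=\eta_i+\delta_k\chi_i$. By Eq. 20, $\mathbb E[g_i|\Theta]\ge0$, and both $\sum_{i\le n}\mathbb Eg_i$ and $\sum_{i\le n}\mathbb Eg_i^2$ are $O(1+J_n)$. In Eq. 17 we now have $\sigma(i)=i$ and $\delta=\delta_k$. For $i<j$, the difference $t_i-t_j$ is $0$ or $\delta_k$. Hence $Q(t)=0$ and

$$Q(s)=\sum_i\left[2(t_i-\bar t)-\delta_kw_i\right]g_i+\sum_i(g_i-\bar g)^2.$$

The bracket is determined by $\Theta$ and is at most $3\delta_k$. Thus $\mathbb EQ(s)\le3\delta_k\sum\mathbb Eg_i+\sum\mathbb Eg_i^2$, which gives the first half of Eq. 22. The second half follows from $L_n\le2\delta_k^2+8\sum\mathbb Eg_i^2$.

Our building block is a *register* of length $m$ over the symbols $\{0,\dots,k\}$. Fix a de Bruijn cycle of order $m$, i.e. a cyclic sequence in which every word of length $m$ occurs exactly once [22]. Let $\gamma(z)$ be the symbol that follows the word $z$ in that cycle. The register holds a word $z=(z_1,\dots,z_m)$. In one step it draws $\xi$ uniformly from $\{0,\dots,k-1\}$, emits $x=\gamma(z)+\xi$ modulo $k+1$, and replaces $z$ by $(z_2,\dots,z_m,x)$.

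For each value of $\xi$, this update permutes the $(k+1)^m$ words. For $\xi=0$, the permutation is a single cycle. A uniformly distributed content therefore stays uniform, and the output is then stationary. The first $m$ outputs form the content after $m$ steps, so they are independent and uniform, with surprisal $b$. From then on the content is known, and each output has surprisal $a$.

### 3.2. An optimal stationary source

Let $k=A-1$, $0<h<b$ and $\lambda=C(1-\alpha)/\delta_k$. The hidden variable $\Theta$ selects, once and for all, one of the following sources:

- a register of length $m\ge m_0$ with uniform initial content, with probability $\lambda m^{\alpha-2}$;
- independent symbols, uniform on the alphabet, with probability $\omega'=(h-\omega a)/b$, where $\omega=\sum_{m\ge m_0}\lambda m^{\alpha-2}$;
- a fixed constant sequence, with probability $1-\omega-\omega'$.

As $m_0\to\infty$, we have $\omega\to0$ and $\omega'\to h/b\in(0,1)$. So these are valid probabilities for large $m_0$. The mixture is stationary, $B$ is finite, and

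$$\sum_{i=1}^n\mathbb Ey_i=nh+\delta_k\sum_{i=1}^n\ \sum_{m\ge\max(i,m_0)}\lambda m^{\alpha-2}.$$

This is of the form of Eq. 21, so Hilberg's law holds by (a). Moreover, (c) applies with $\chi_i=0$. Hence $D_n\le\delta_{A-1}G_n+O(1)$ and $L_n=O(1)$. Together with Eqs. 5 and 19, this proves Eq. 6. It also shows that the coefficient $\delta_{A-1}$ in Eq. 5 cannot be increased for any $A$.

### 3.3. An optimal ergodic source

Now let $h>0$ and $k=\lfloor e^h\rfloor$. Write $h=a+\theta\delta_k$ with $0\le\theta<1$, and define $\lambda$ as above. We will visit all the registers within a single text, staying so long with each one that the changes matter little.

Put $d=k+1$ if $\theta>0$ and $d=k$ if $\theta=0$. In both cases $d\ge2$. Fix an integer $\rho>2/(1-\alpha)$. An *address* is produced by drawing symbols independently and uniformly from $\{0,\dots,d-1\}$ until $\rho$ non-zero symbols have appeared. There are $\binom{\ell-1}{\rho-1}(d-1)^\rho$ addresses of each length $\ell\ge\rho$. Number them $m=1,2,\dots$ by non-decreasing length $\ell_m$. Then $\ell_m$ is of order $m^{1/\rho}$, address $m$ has probability $\pi_m=d^{-\ell_m}$, and $\pi_m/\pi_{m+1}\le d$. The mean length $\mu=\sum\pi_m\ell_m$ is finite.

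There is one register of each length $m\ge m_0$, and it keeps its content while idle. The source repeats the following cycle.

1. It emits a random address, say $m$.
2. It runs the register of length $m$ for $T_m$ steps, where $T_m=0$ for $m<m_0$.
3. It emits independent padding: $P_m$ elements uniform on $k+1$ symbols, and then $P_m'$ elements uniform on $k$ symbols.

Call a step *wide* if it is an address or padding step with $k+1$ choices. We want the mean length of a cycle to be some number $\tau$ and the mean number of wide steps to be $\theta\tau$. Fix $\tau\ge\mu+1$ and, if $\theta>0$, take it so large that $\theta\tau\ge\mu$ and $(1-\theta)\tau\ge1$. For $m\ge m_0$, let $T_m$ be the least integer such that

$$T_m\ge\tau\lambda m^{\alpha-2}/\pi_m,\qquad T_m\equiv1\pmod{k+1}.$$

Then $\pi_mT_m/\tau\sim\lambda m^{\alpha-2}$ and $m/T_m\to0$. Choose $m_0$ so large that $\sum\pi_mT_m\le1$.

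The required mean lengths of the two paddings are now non-negative. Any non-negative number can be written as $\sum\pi_mP_m$ with bounded non-negative integers $P_m$. Indeed, the greedy choice leaves a remainder below $\pi_m$ after step $m$, so $P_{m+1}<d$. We choose $P_m$ and $P'_m$ in this way.

Let $V_i$ be the stage of the cycle just before $X_i$ is emitted. It is either an incomplete address, possibly empty, or a complete address together with the number of steps made since its completion. The $V_i$ form a Markov chain. The stationary probability of a stage is the probability that a cycle visits it, divided by $\tau$. We draw $V_1$ from this distribution and fill the registers independently and uniformly. The updates preserve uniform contents, so the source is stationary.

It is also ergodic. For any $M$, the stage and the contents of the registers of length at most $M$ form a stationary Markov chain with countably many states. This chain is irreducible: $T_m$ is coprime to $(k+1)^m$, so repeated runs with $\xi=0$ take register $m$ through all its contents. Each of these chains is therefore ergodic. The chain with all the registers is ergodic too, because the conditional expectation of a bounded invariant function given any of the smaller chains is invariant, hence constant. Finally, $X_i$ is a fixed function of two consecutive states of this chain and the $i$-th term of an independent i.i.d. sequence. Such an operation preserves ergodicity.

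We take $\Theta=V_1$. There are $O(\ell^{\rho-1})$ incomplete addresses of length $\ell$, each with probability $d^{-\ell}/\tau$, so their contribution to $B$ is finite. Each stage after address $m$ has probability $\pi_m/\tau$, and together these stages have probability $O(m^{\alpha-2})$. They contribute $O(\sum_m m^{\alpha-2+2/\rho})$, which is finite by the choice of $\rho$. Hence $B<\infty$.

Call the first $m$ outputs of register $m$, counted from position 1, *fresh*. Given $\Theta$ and the prefix, the current stage is known. The successive outputs of a register are independent of $\Theta$, the addresses, the padding and the other registers. Therefore $y_i=b$ at wide steps and fresh outputs, and $y_i=a$ elsewhere. In particular, (b) applies.

Let $F$ be the number of fresh outputs of the run in progress at position 1, with $F=0$ if there is no such run. It is determined by $\Theta$, and

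$$\Pr(F\ge i)=\sum_{m\ge i}\frac{\pi_m}\tau(T_m-i+1)_+\sim\sum_{m\ge i}\lambda m^{\alpha-2}\sim\frac C{\delta_k}\,i^{\alpha-1}.$$

Let $\chi_i$ indicate a fresh output at a position $i>F$. Such an output belongs to a run that begins after position 1. A run of register $m$ begins at a given position with probability at most $\pi_m$, and that register has at most $m$ fresh outputs. Grouping the addresses by length, we find

$$J_n=\sum_{i\le n}\mathbb E\chi_i\le\sum_mm\min(1,n\pi_m)=O\left(\sum_\ell\ell^{2\rho-1}\min(1,nd^{-\ell})\right)=O\left((\ln n)^{2\rho}\right).$$

Each position is wide with probability $\theta$. Thus

$$\sum_{i=1}^n\mathbb Ey_i=nh+\delta_k\sum_{i=1}^n\Pr(F\ge i)+\delta_kJ_n,$$

which is of the form of Eq. 21. By (a), the source obeys Hilberg's law with the prescribed $h$, $C$ and $\alpha$. By (b) and Eq. 12,

$$W_n=n\varphi(h)+(a+b-2h)\Delta_n+O(1). \tag{23}$$

So Eq. 13 is attained up to a bounded term. Since $D_n\le W_n$ and $\Delta_n=o(n)$, the proof of (iii) is complete.

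If $h=\ln k$, there are no wide steps. Then (c) applies, with $t_i=b$ for $i\le F$ and $t_i=a$ afterwards. Together with Eqs. 5 and 19, it gives

$$D_n\sim\frac{1-\alpha}{\alpha(1+\alpha)}\,C\delta_kn^\alpha,\qquad L_n=O\left((\ln n)^{2\rho}\right),$$

which is the last claim of (ii). In this case we also have, by (b),

$$\mathbb E(s_n-a)^2=\mathbb E(s_n-a)(s_n-b)+\delta_k(h_n-h)\to0.$$

Extend the source to negative times by stationarity. The martingale convergence theorem then yields

$$p(X_i|X_{i-1},X_{i-2},\dots)=1/k\quad\text{almost surely, for every }i. \tag{24}$$

## 4. Discussion

The conflict between UID and Hilberg's law found in Ref. [4] survives when UID is only approximate, and its size is now known. For $\alpha=1/2$, the utterance-level cost is asymptotically at least $\frac23C\ln\frac A{A-1}\sqrt n$, and the constant cannot be improved. The averaging argument behind Eq. 3 gives only a logarithm.

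The results also identify modifications of UID that are consistent with Hilberg's law. Local UID is one, since its total cost can stay bounded in a text of unlimited length. Asymptotic UID, meaning $D_n/n\to0$, is another. It is possible at every entropy rate if different texts may settle at different levels of surprisal. In an ergodic source it is possible only when the perplexity $e^h$ is an integer. Eq. 24 shows that UID can then even hold exactly, provided that probabilities are conditioned on the infinite past. A power-law decay of conditional entropy therefore cannot, by itself, refute these versions of the hypothesis.

Some limits should be kept in mind. Our bounds concern the true probabilities of a source, and they need not hold for surprisals assigned by a mismatched language model. They are minima over all sources, and we do not suggest that real language lies near them. The optimal sources reproduce the asymptotic form of Eq. 2, not the measured entropies of short contexts. The coefficient in Eq. 5 is about $1/A$, so the constraint is stronger for letters than for words. Two mathematical questions remain open: whether $r_n$ can be replaced by a term independent of $n$, and what the best constant in Eq. 6 is for ergodic sources with $h=\ln k$ and $A>k+1$.

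## References

[1] A. Fenk and G. Fenk. Konstanz im Kurzzeitgedächtnis – Konstanz im sprachlichen Informationsfluß? *Zeitschrift für experimentelle und angewandte Psychologie*, 27:400–414, 1980.

[2] D. Genzel and E. Charniak. Entropy rate constancy in text. In *Proceedings of ACL*, pages 199–206, 2002.

[3] R. Levy and T. F. Jaeger. Speakers optimize information density through syntactic reduction. In *Advances in Neural Information Processing Systems 19*, 2007.

[4] R. Ferrer-i-Cancho, Ł. Dębowski and F. Moscoso del Prado Martín. Constant conditional entropy and related hypotheses. *Journal of Statistical Mechanics*, L07001, 2013. arXiv:1304.7359.

[5] M. X. Collins. Information density and dependency length as complementary cognitive models. *Journal of Psycholinguistic Research*, 43:651–681, 2014.

[6] C. Meister, T. Pimentel, P. Haller, L. Jäger, R. Cotterell and R. Levy. Revisiting the uniform information density hypothesis. In *Proceedings of EMNLP*, 2021. arXiv:2109.11635.

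[7] M. Gay, C. Haley, M. Giulianelli and E. Ponti. Is information density uniform when utterances are grounded on perception and discourse? arXiv:2602.14653, 2026.

[8] W. Hilberg. Der bekannte Grenzwert der redundanzfreien Information in Texten – eine Fehlinterpretation der Shannonschen Experimente? *Frequenz*, 44:243–248, 1990.

[9] R. Ferrer-i-Cancho. The placement of the head that maximizes predictability. An information theoretic approach. arXiv:1705.09932, 2017.

[10] V. Verma, N. Tomlin and D. Klein. Revisiting entropy rate constancy in text. In *Findings of EMNLP*, pages 15537–15549, 2023.

[11] E. Tsipidi, F. Nowak, R. Cotterell, E. Wilcox, M. Giulianelli and A. Warstadt. Surprise! Uniform information density isn't the whole story: predicting surprisal contours in long-form discourse. In *Proceedings of EMNLP*, 2024.

[12] P. Harremoës and F. Topsøe. Inequalities between entropy and index of coincidence derived from information diagrams. *IEEE Transactions on Information Theory*, 47:2944–2960, 2001.

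[13] Y. Sakai and K. Iwata. Relations between conditional Shannon entropy and expectation of $\ell_\alpha$-norm. arXiv:1602.04577, 2016.

[14] J. Ville. *Étude critique de la notion de collectif*. Gauthier-Villars, Paris, 1939.

[15] T. M. Cover and J. A. Thomas. *Elements of information theory*. Wiley, New York, 2nd edition, 2006.

[16] C. E. Shannon. Prediction and entropy of printed English. *Bell System Technical Journal*, 30:50–64, 1951.

[17] R. Takahira, K. Tanaka-Ishii and Ł. Dębowski. Entropy rate estimates for natural language – a new extrapolation of compressed large-scale corpora. *Entropy*, 18:364, 2016.

[18] C. Scheibner, L. M. Smith and W. Bialek. Correlation structures in English through the lens of large language models. arXiv:2612.37392, 2026.

[19] Ł. Dębowski. On hidden Markov processes with infinite excess entropy. *Journal of Theoretical Probability*, 27:539–551, 2014.

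[20] Ł. Dębowski. On the vocabulary of grammar-based codes and the logical consistency of texts. *IEEE Transactions on Information Theory*, 57:4589–4599, 2011.

[21] Ł. Dębowski. Mixing, ergodic, and nonergodic processes with rapidly growing information between blocks. *IEEE Transactions on Information Theory*, 58:3392–3401, 2012.

[22] N. G. de Bruijn. A combinatorial problem. *Proceedings of the Koninklijke Nederlandse Akademie van Wetenschappen*, 49:758–764, 1946. For arbitrary alphabets: I. J. Good. Normal recurring decimals. *Journal of the London Mathematical Society*, 21:167–169, 1946.
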